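\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{{\rm Sym}_n}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Om}{\overline\Omega}
\newcommand{\inter}{{\rm int}\,}

\title[The second boundary value problem on arbitrary domains]{The second boundary value problem for fully nonlinear elliptic equations on arbitrary domains and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct weak solutions of $F(D^2u,Du)=c$ with prescribed convex gradient image, for every continuous degenerate elliptic operator $F$ and every bounded open set of $\R^n$. No convexity or regularity is required of the set, and no concavity of $F$. For uniformly elliptic operators on Lipschitz domains, every interior point of the target is attained as a gradient. For a large class of operators the constant $c$ is unique, and under further assumptions so is $u$, up to an additive constant. The proof combines Perron's method with an infimal convolution by the support function of the target. As applications we obtain sharp isoperimetric bounds for Hessian equations and a sharp slope estimate for graphs of constant mean curvature, together with their equality cases.
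\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a nonempty bounded open set and let $K\subset\R^n$ be a convex body, i.e., a compact convex set with nonempty interior. The \textit{second boundary value problem} asks for a function $u$ and a constant $c\in\R$ such that
\begin{equation}\label{eq:P}
F(D^2u,Du)=c\ \ {\rm in}\ \Omega,\qquad Du(\Omega)=\inter K.
\end{equation}
Throughout, $F\colon\Sym\times\R^n\to\R$ is continuous and \textit{elliptic}, which means that $F(A,p)\leq F(B,p)$ whenever $A\leq B$. Here $\Sym$ denotes the space of symmetric $n\times n$ matrices.

The Monge-Amp\`ere case is well understood thanks to optimal transport. Brenier \cite{Brenier} produced a weak solution on an \textit{arbitrary} set $\Omega$, and Caffarelli \cite{Caf92} showed that convexity of the target alone makes it smooth in the interior. Convexity of $\Omega$ enters only in the regularity up to the boundary, see Delano\"e \cite{Delanoe}, Caffarelli \cite{Caf96}, Urbas \cite{Urbas97} and Chen, Liu and Wang \cite{CLW}.

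For other operators there is no transport problem behind \eqref{eq:P}, and solutions have been obtained from a priori estimates. This was done by Urbas \cite{Urbas01,Urbas02} for Hessian and curvature equations, by Schn\"urer and Smoczyk \cite{SS} through parabolic flows, and by Brendle and Warren \cite{BW} for the special Lagrangian equation. In all these works both domains are smooth and uniformly convex. Such a restriction is natural for classical solutions: Wolfson \cite{Wolfson} found planar domains which are not related by any minimal Lagrangian diffeomorphism that is smooth up to the boundary. The viscosity theory of nonlinear boundary conditions, see Barles and Da Lio \cite{BDL}, needs a smooth boundary and a uniformly oblique condition. Obliqueness is precisely what one obtains from the convexity of $\Omega$ and of $u$. A viscosity formulation in which the target acts as a gradient constraint was given by Hamfeldt \cite{Hamfeldt} for the Monge-Amp\`ere equation.

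This leaves open whether the existence part of Brenier's theorem has a counterpart for general elliptic operators: \textit{can \eqref{eq:P} be solved, in a reasonable weak sense, with no assumption on $\Omega$?} To the best of our knowledge no such result is available, and our purpose is to give an affirmative answer.

Let $h(x)=\max_{p\in K}p\cdot x$ be the support function of $K$ and let
\[
\Lip_K=\{u\colon\R^n\to\R:\ u(x)-u(y)\leq h(x-y)\ \ \forall x,y\in\R^n\}.
\]
This is the class of Lipschitz functions with $Du\in K$ a.e. We encode the second requirement in \eqref{eq:P} as follows.\\

\noindent{\sc Boundary Condition}: \textit{A function $u\in\Lip_K$ satisfies {\rm condition (B)} if}
\begin{equation}\label{eq:B}
u(x)=\min_{y\in\Om}\{u(y)+h(x-y)\},\quad\forall x\in\R^n.
\end{equation}

\noindent We call $(u,c)$ a \textit{weak solution} of \eqref{eq:P} if $u$ satisfies condition (B) and, in the viscosity sense,
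\begin{equation}\label{eq:weak}
F(D^2u,Du)\leq c\ \ {\rm in}\ \R^n,\qquad F(D^2u,Du)=c\ \ {\rm in}\ \Omega.
\end{equation}

Since $h(z)-\xi\cdot z\geq\dist(\xi,\partial K)|z|$ for $\xi\in K$, condition (B) gives
\begin{equation}\label{eq:contact}
u(x)-\xi\cdot x\geq\min_{y\in\Om}\{u(y)-\xi\cdot y\}+\dist(\xi,\partial K)\,\dist(x,\Omega),\quad x\in\R^n,\ \xi\in K.
\end{equation}
We say that $y$ is a \textit{contact point for $\xi$} if $u(x)-\xi\cdot x$ attains its minimum over $\R^n$ at $y$. Thus $Du$ takes its values in $K$, and every $\xi\in K$ has a contact point in $\Om$. The classical solutions mentioned above are weak solutions, see Proposition \ref{prop:classical}. Finally, we set
\[
c(\Omega,K)=\inf\{c\in\R:\ F(D^2u,Du)\leq c\ {\rm in}\ \R^n\ \text{for some $u$ satisfying (B)}\}.
\]

Our main result reads as follows.

\begin{theorem}\label{th:existence}
Let $\Omega\subset\R^n$ be a nonempty bounded open set, $K\subset\R^n$ a convex body, and $F$ a continuous elliptic operator. Then $c(\Omega,K)$ is finite and \eqref{eq:P} has a weak solution $(u,c)$ with $c=c(\Omega,K)$.
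\end{theorem}

Under uniform ellipticity the boundary condition holds in the literal sense. Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\leq\Lambda$. We call $F$ \textit{uniformly elliptic} if, for some such constants,
\[
\mathcal M^-(A-B)\leq F(A,p)-F(B,p)\leq\mathcal M^+(A-B),\quad A,B\in\Sym,\ p\in K.
\]
An example is the mean curvature operator
\begin{equation}\label{eq:mc}
F(A,p)=\frac1n\tr(a(p)A),\qquad a(p)=\frac1{\sqrt{1+|p|^2}}\left(I_n-\frac{p\otimes p}{1+|p|^2}\right).
\end{equation}

\begin{theorem}\label{th:image}
Let $\Omega$ be a bounded connected Lipschitz domain, $F$ be uniformly elliptic and $(u,c)$ be a weak solution. Then the following statements hold.
\begin{itemize}
\item[(i)] For every $\xi\in\inter K$ there is $x\in\Omega$ such that $u$ is differentiable at $x$ and $Du(x)=\xi$.
\item[(ii)] If $F$ does not depend on $p$, or $F$ is given by \eqref{eq:mc}, then $u\in C^1(\Omega)$ and $Du(\Omega)=\inter K$. In the second case $u\in C^\infty(\Omega)$.
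\end{itemize}
\end{theorem}

To discuss uniqueness we consider operators $F=F(A)$ such that
\begin{equation}\label{eq:H}
\liminf_{\theta\uparrow1}\ \inf\{F(\theta A):F(A)\geq c\}\geq c,\quad\forall c\in\R.
\end{equation}
This holds for all concave operators, for all operators which are positively homogeneous of degree one, and for the special Lagrangian operator; see \S\ref{sec:final}.

\begin{theorem}\label{th:unique}
Let $F=F(A)$ satisfy \eqref{eq:H} and let $\Omega$ be bounded and locally the subgraph of a continuous function.
\begin{itemize}
\item[(i)] Every weak solution $(u,c)$ has $c=c(\Omega,K)$.
\item[(ii)] If in addition $F$ is uniformly elliptic and $\Omega$ is connected and of class $C^{1,1}$, then $u$ is unique up to an additive constant.
\end{itemize}
\end{theorem}

Let us point out what is not claimed. On a nonconvex domain $u$ need not be convex and $Du$ need not be injective, see Example \ref{ex:shell}. For degenerate operators we obtain only Lipschitz viscosity solutions. Our argument also uses in an essential way that $F$ does not depend on $x$.

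The closest earlier result that we know of is due to Gardiner, Ghergu and Sj\"odin \cite{GGS}. Answering a question of Gustafsson and Khavinson \cite{GK}, they showed that a smoothly bounded domain with the volume of the ball $B_R$ carries a solution of $\Delta u=n$ with $|Du|\leq R$. They correct a Brenier potential by partial balayage, and the idea that passing to a least supersolution does not enlarge the gradient comes from their work. Their construction does not prescribe the gradient image. We start from no transport map; instead we build condition (B) into the class of competitors in Perron's method \cite{Ishii}, and we find $c$ by the vanishing discount method of Lions, Papanicolaou and Varadhan \cite{LPV}.

As applications, Theorem \ref{th:hessian} shows that for Hessian equations the constant $c(\Omega,K)$ is smallest, at fixed volume, exactly when $\Omega$ is homothetic to $K$. Theorem \ref{th:cmc} shows that a domain with the volume of $B_R$, $R<1$, and with negligible boundary carries a graph of mean curvature one whose slope is dominated in distribution by that of the spherical cap over $B_R$.

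The paper has the following structure. Theorem \ref{th:existence} is proved in \S\ref{sec:existence}, and Theorems \ref{th:image} \& \ref{th:unique} in \S\ref{sec:unique}. The applications occupy \S\ref{sec:applications}. In \S\ref{sec:final} we compare weak and classical solutions and collect some examples.

\section{Existence of weak solutions: proof of Theorem \ref{th:existence}}\label{sec:existence}

Recall that $F(D^2u,Du)\leq f$ in the viscosity sense means that $F(D^2\varphi(x),D\varphi(x))\leq f(x)$ whenever $\varphi\in C^2$ touches $u$ from below at $x$. The reverse inequality is tested from above. We freely use that a continuous infimum of supersolutions is a supersolution, and that sub- and supersolutions are stable under locally uniform limits, see \cite[Lemmas 4.2 \& 6.1]{CIL}.

Replacing $u$ by $u-p_0\cdot x$, $K$ by $K-p_0$ and $F(A,p)$ by $F(A,p+p_0)$, we may and do assume that $0\in\inter K$. Thus
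\[
\rho_0|z|\leq h(z)\leq L|z|,\quad z\in\R^n,
\]
for some $0<\rho_0\leq L$. The function $h$ is subadditive, so every finite infimum of functions of the form $t+h(\cdot-y)$ belongs to $\Lip_K$. If $\varphi\in C^2$ touches $u\in\Lip_K$ at $x$, from either side, then $D\varphi(x)\in K$. Note also that for $u\in\Lip_K$ the inequality ``$\leq$'' in \eqref{eq:B} is automatic.

We begin with a barrier.

\begin{lemma}\label{lem:barrier}
Let $x_0+\varepsilon K\subset\Om$ for some $x_0\in\R^n$ and $\varepsilon>0$. Then
\[
c(\Omega,K)\leq\max_{p\in K}F(\varepsilon^{-1}I_n,p).
\]
\end{lemma}

\begin{proof}
Let $q(y)=|y-x_0|^2/(2\varepsilon)$ and $w(x)=\min_{y\in\R^n}\{q(y)+h(x-y)\}$. Then $w\in\Lip_K$ and $w\leq q$. Fix $x$ and a minimizer $y$. We have $Dq(y)\in\partial h(x-y)\subset K$, so $y\in x_0+\varepsilon K\subset\Om$. Moreover $w(x)\geq w(y)+h(x-y)$, and hence $w$ satisfies (B).

The function $q(\cdot+y-x)+h(x-y)$ touches $w$ from above at $x$. Therefore every $\varphi$ touching $w$ from below at $x$ has $D^2\varphi(x)\leq\varepsilon^{-1}I_n$ and $D\varphi(x)\in K$. The claim follows by ellipticity.
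\end{proof}

The next proposition is the main step. In the usual Perron argument one lowers a supersolution in a small ball, and this destroys both the gradient constraint and condition (B). An infimal convolution with $h$ restores the two at once, and it preserves supersolutions because $F$ is invariant under translations.

\begin{proposition}\label{prop:perron}
Let $\delta\geq0$ and $c\in\R$. Let either $v\equiv-\infty$, or $v\in\Lip_K$ with $F(D^2v,Dv)\geq c+\delta v$ in $\Omega$. Denote by $\mathcal S$ the family of all $w\geq v$ which satisfy {\rm(B)} and
\begin{equation}\label{eq:super}
F(D^2w,Dw)\leq c+\delta w\quad{\rm in}\ \R^n.
\end{equation}
If $\mathcal S$ is nonempty and bounded from below at one point, then $u=\inf\mathcal S$ belongs to $\mathcal S$ and $F(D^2u,Du)=c+\delta u$ in $\Omega$.
\end{proposition}

\begin{proof}
The function $u$ is finite, belongs to $\Lip_K$, and satisfies $u\geq v$ and \eqref{eq:super}. Exchanging two infima shows that it satisfies (B). Thus $u\in\mathcal S$, and it remains to prove that $u$ is a subsolution in $\Omega$. Assume by contradiction that $\varphi\in C^2$ touches $u$ from above at $x_0\in\Omega$ and
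\[
F(D^2\varphi(x_0),D\varphi(x_0))<c+\delta u(x_0).
\]
After adding $|x-x_0|^4$ to $\varphi$, the touching is strict. We also have $u(x_0)>v(x_0)$, since otherwise $\varphi$ would touch the subsolution $v$ from above.

\underline{Step 1.} (Lowering $u$.) By continuity there are a ball $B$ centered at $x_0$, with $\overline B\subset\Omega$, and $\eta>0$ such that
\[
F(D^2\varphi,D\varphi)<c+\delta(\varphi-\eta)\ \ {\rm and}\ \ \varphi-\eta>v\ \ {\rm on}\ \overline B,\qquad\varphi-\eta>u\ \ {\rm on}\ \partial B.
\]
Let $w=\min\{u,\varphi-\eta\}$ in $B$ and $w=u$ elsewhere. Then $w$ is continuous and satisfies \eqref{eq:super}. Moreover $v\leq w\leq u$ and $w(x_0)<u(x_0)$.

\underline{Step 2.} (Restoring the constraints.) Define
\[
\tilde w(x)=\inf_{y\in\R^n}\{w(y)+h(x-y)\}.
\]
If $y\notin\Om$, condition (B) for $u$ provides $y'\in\Om$ such that
\[
w(y)=u(y)=u(y')+h(y-y')\geq w(y')+h(y-y').
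\]
By subadditivity, $w(y)+h(x-y)\geq w(y')+h(x-y')$. Hence, for every $x$, the infimum is attained at some $y\in\Om$.

It follows that $\tilde w\in\Lip_K$ and $\tilde w\leq w$. For the above $y$ we have
\[
\tilde w(x)=w(y)+h(x-y)\geq\tilde w(y)+h(x-y),
\]
so $\tilde w$ satisfies (B). If $v$ is finite, then also $\tilde w(x)\geq v(y)+h(x-y)\geq v(x)$.

\underline{Step 3.} ($\tilde w$ is a supersolution.) Let $\psi$ touch $\tilde w$ from below at $x$, let $y$ be a minimizer, and put $z=x-y$. Since $\tilde w(\cdot+z)\leq w+h(z)$ with equality at $y$, the function $\psi(\cdot+z)-h(z)$ touches $w$ from below at $y$. As $h(z)\geq0$, we get
\[
F(D^2\psi(x),D\psi(x))\leq c+\delta w(y)\leq c+\delta\tilde w(x).
\]

We have shown that $\tilde w\in\mathcal S$, while $\tilde w(x_0)\leq w(x_0)<u(x_0)$. This contradicts the definition of $u$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:existence}.} By \eqref{eq:contact} with $\xi=0$, every function satisfying (B) attains its minimum. Testing there with a constant gives $c(\Omega,K)\geq F(0,0)$. By Lemma \ref{lem:barrier}, $c(\Omega,K)<+\infty$.

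For $\delta>0$, let $\mathcal S_\delta$ be the family in Proposition \ref{prop:perron} with $c=0$ and $v\equiv-\infty$. The same test shows that $\delta w\geq F(0,0)$ for all $w\in\mathcal S_\delta$. On the other hand, let $c'>c(\Omega,K)$ and choose $w_0$ satisfying (B) and $F(D^2w_0,Dw_0)\leq c'$ in $\R^n$. Adding a constant, we may assume $w_0\geq0$. Then $w_0+c'/\delta\in\mathcal S_\delta$.

By Proposition \ref{prop:perron}, $u_\delta=\inf\mathcal S_\delta$ satisfies (B) and
\[
F(D^2u_\delta,Du_\delta)\leq\delta u_\delta\ \ {\rm in}\ \R^n,\qquad F(D^2u_\delta,Du_\delta)=\delta u_\delta\ \ {\rm in}\ \Omega.
\]
Moreover,
\begin{equation}\label{eq:bounds}
F(0,0)\leq\delta u_\delta(0)\leq c'+\delta w_0(0).
\end{equation}
The functions $u_\delta$ are $L$-Lipschitz. Along a sequence $\delta\to0$, we thus have $u_\delta-u_\delta(0)\to u$ and $\delta u_\delta\to c$ locally uniformly, for some $u\in\Lip_K$ and some constant $c$. Condition (B) passes to the limit since $\Om$ is compact, and \eqref{eq:weak} holds by stability.

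Finally, $c\geq c(\Omega,K)$ by definition, while \eqref{eq:bounds} gives $c\leq c'$ for every $c'>c(\Omega,K)$. \hfill$\square$

\section{Gradient image and uniqueness: proof of Theorems \ref{th:image} \& \ref{th:unique}}\label{sec:unique}

We need the following facts from Caffarelli and Cabr\'e \cite[Chapters 4 \& 5]{CC}. The constants $C$ and $s$ depend only on $n,\lambda,\Lambda$.
\begin{itemize}
\item[(a)] If $w\geq0$, $w(x_0)=0$ and $\mathcal M^-(D^2w)\leq C_0$ in $B_{2r}(x_0)$, with $C_0\geq0$, then
\[
\Big(r^{-n}\int_{B_r(x_0)}w^s\,dx\Big)^{1/s}\leq CC_0r^2.
\]
If also $\mathcal M^+(D^2w)\geq-C_0$ there, then $\sup_{B_r(x_0)}w\leq CC_0r^2$. In particular, a nonnegative solution of $\mathcal M^-(D^2w)\leq0$ in a connected open set is positive or vanishes identically.
\item[(b)] If $F=F(A)$ is uniformly elliptic, $F(D^2u)\leq c_1$ and $F(D^2v)\geq c_2$, then $\mathcal M^-(D^2(u-v))\leq c_1-c_2$.
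\item[(c)] Solutions of $F(D^2u)=c$, with $F$ as in (b), are of class $C^1$.
\end{itemize}

\noindent\textbf{Proof of Theorem \ref{th:image}.} (i) Let $\xi\in\inter K$, let $x_0\in\Om$ be a contact point for $\xi$, and put
\[
w(x)=u(x)-u(x_0)-\xi\cdot(x-x_0)\geq0.
\]
With $C_0=\max_{p\in K}|c-F(0,p)|$, uniform ellipticity and \eqref{eq:weak} yield
\[
\mathcal M^-(D^2w)\leq C_0\ \ {\rm in}\ \R^n,\qquad\mathcal M^+(D^2w)\geq-C_0\ \ {\rm in}\ \Omega.
\]

Suppose that $x_0\in\partial\Omega$. As $\Omega$ is Lipschitz, there is $\gamma>0$ such that, for small $r$, the ball $B_r(x_0)$ contains a ball of radius $\gamma r$ at distance at least $\gamma r$ from $\Omega$. On the latter ball $w\geq\gamma r\,\dist(\xi,\partial K)$, by \eqref{eq:contact}. This contradicts the first estimate in (a) as $r\to0$.

Hence $x_0\in\Omega$. The second estimate in (a) gives $w(x)=O(|x-x_0|^2)$, so $u$ is differentiable at $x_0$ and $Du(x_0)=\xi$.

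(ii) Assume first that $F=F(A)$. Then $u\in C^1(\Omega)$ by (c). Suppose that $Du(x_0)\in\partial K$ for some $x_0\in\Omega$, and choose $e\neq0$ with $e\cdot Du(x_0)=h(e)$. Applying (b) to $u$ and its translates and passing to the limit in the difference quotients, we see that $w=h(e)-e\cdot Du\geq0$ satisfies $\mathcal M^-(D^2w)\leq0$ in $\Omega$. Since $w(x_0)=0$, it vanishes identically. This contradicts (i), and so $Du(\Omega)=\inter K$.

Now let $F$ be given by \eqref{eq:mc}. Let $\overline B\subset\Omega$ be a ball of radius $r$ with $n|c|r\leq n-1$. By Serrin's theorem \cite[Theorem 16.11]{GT}, there is $v\in C^\infty(B)\cap C(\overline B)$ with $F(D^2v,Dv)=c$ in $B$ and $v=u$ on $\partial B$. If $\varphi$ touches $u-v$ from above at a point of $B$, then $p=Dv+D\varphi\in K$ there, and
\[
\mathcal M^+(D^2\varphi)\geq F(D^2v+D^2\varphi,p)-F(D^2v,p)\geq F(D^2v,Dv)-F(D^2v,p)\geq-b|D\varphi|,
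\]
where $b$ is locally bounded in $B$. The strong maximum principle \cite{BaDL} excludes a positive maximum of $u-v$. In the same way it excludes a negative minimum. Thus $u=v$ in $B$ and $u\in C^\infty(\Omega)$; note that this argument uses no assumption on $\partial\Omega$.

Each function $e\cdot Du$ solves ${\rm div}(a(Du)D(e\cdot Du))=0$, and we conclude as before. \hfill$\square$\\

The difficulty in Theorem \ref{th:unique} is that the difference of two solutions may have its maximum on $\partial\Omega$, where neither is known to be a subsolution. We therefore push a subsolution slightly across the boundary. The use of inward translations is borrowed from the theory of state constraints, see Soner \cite{Soner}.

\begin{lemma}\label{lem:push}
Let $F$ and $\Omega$ be as in Theorem \ref{th:unique}, and let $v\in\Lip_K$ satisfy $F(D^2v)\geq c$ in $\Omega$. For every $\varepsilon\in(0,1)$ there are $\theta_\varepsilon\in(0,1)$, $\eta_\varepsilon\geq0$, an open set $O_\varepsilon\supset\Om$ and a function $V_\varepsilon\in\Lip_{\theta_\varepsilon K}$ such that
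\[
F(D^2V_\varepsilon)\geq c-\eta_\varepsilon\quad{\rm in}\ O_\varepsilon.
\]
Moreover, $\eta_\varepsilon\to0$ and $V_\varepsilon\to v$ locally uniformly as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
There are open sets $U_0=\Omega,U_1,\dots,U_m$ covering $\Om$ and vectors $e_0=0,e_1,\dots,e_m$, with $|e_i|\leq1$, such that $x+te_i\in\Omega$ for all $x\in U_i\cap\Om$ and $t\in(0,1]$. Choose $\chi_i\in C_c^\infty(U_i)$ with $0\leq\chi_i\leq1$ and $\max_i\chi_i=1$ on $\Om$. For $M$ large, all the functions
\[
\phi_i(x)=3L\chi_i(x)+M\sqrt{1+|x|^2}
\]
are convex and Lipschitz on $\R^n$. Set
\[
v_\varepsilon(x)=\max_{0\leq i\leq m}\{v(x+\varepsilon e_i)+\varepsilon\phi_i(x)\},
\]
and call an index \textit{active} at $x$ if it realizes the maximum.

Let $x\in\Om$. Since $|v(x+\varepsilon e_i)-v(x)|\leq\varepsilon L$, an index with $\chi_i(x)=0$ gives a strictly smaller value than an index with $\chi_j(x)=1$. So every active index $i$ has $x\in U_i$, and hence $x+\varepsilon e_i\in\Omega$. Let $O_\varepsilon$ be the set of all $x\in\R^n$ such that $x+\varepsilon e_i\in\Omega$ for every index $i$ active at $x$. It is open and contains $\Om$.

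If $\psi$ touches $v_\varepsilon$ from above at $x\in O_\varepsilon$ and $i$ is active, then $\psi-\varepsilon\phi_i$ touches $v(\cdot+\varepsilon e_i)$ from above at $x$. By the convexity of $\phi_i$,
\[
F(D^2\psi(x))\geq F(D^2\psi(x)-\varepsilon D^2\phi_i(x))\geq c.
\]
Thus $F(D^2v_\varepsilon)\geq c$ in $O_\varepsilon$.

Finally, $v_\varepsilon(x)-v_\varepsilon(y)\leq(1+C_1\varepsilon)h(x-y)$ with $C_1>0$ independent of $\varepsilon$. We take
\[
V_\varepsilon=\frac{v_\varepsilon}{1+2C_1\varepsilon},\qquad\theta_\varepsilon=\frac{1+C_1\varepsilon}{1+2C_1\varepsilon}.
\]
The existence of $\eta_\varepsilon\to0$ follows from \eqref{eq:H}. (Only small $\varepsilon$ are used below; for these $\eta_\varepsilon$ is finite.)
\end{proof}

If $u$ satisfies (B) and $V_\varepsilon$ is as in the lemma, then, as for \eqref{eq:contact},
\begin{equation}\label{eq:gap}
u(x)-V_\varepsilon(x)\geq\min_{\Om}(u-V_\varepsilon)+(1-\theta_\varepsilon)\rho_0\,\dist(x,\Omega),\quad x\in\R^n.
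\end{equation}

\noindent\textbf{Proof of Theorem \ref{th:unique}.} (i) Let $(u_1,c_1)$ and $(u_2,c_2)$ be weak solutions with $c_1>c_2$. Apply Lemma \ref{lem:push} to $v=u_1$, with $\varepsilon$ so small that $c_1-\eta_\varepsilon>c_2$. Let $N\subset O_\varepsilon$ be a compact neighborhood of $\Om$. By \eqref{eq:gap}, all maximum points of $V_\varepsilon-u_2$ lie in $\Om$. Hence, for large $j$, the function
\[
V_\varepsilon(x)-u_2(y)-j|x-y|^2
\]
attains its maximum over $N\times N$ at an interior point. The theorem on sums \cite[Theorem 3.2]{CIL} gives matrices $X\leq Y$ with $F(X)\geq c_1-\eta_\varepsilon$ and $F(Y)\leq c_2$. This contradicts ellipticity. So all weak solutions have the same constant, which is $c(\Omega,K)$ by Theorem \ref{th:existence}.

(ii) Let $(u_1,c)$ and $(u_2,c)$ be weak solutions, and let $w=u_2-u_1-\min_{\Om}(u_2-u_1)$. By (B), it suffices to show that $w=0$ in $\Omega$. If not, then $w>0$ in $\Omega$, by (b) and (a).

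Since $\Omega$ is of class $C^{1,1}$, there is $r>0$ such that every point of $\Om$ lies in a closed ball of radius $r$ whose interior is contained in $\Omega$. Choose $\kappa>0$ with $w\geq2\kappa$ on $D=\{x\in\Omega:\dist(x,\partial\Omega)\geq r/2\}$. Let $V_\varepsilon$ be associated with $u_1$ and put
\[
w_\varepsilon=u_2-V_\varepsilon-\min_{\Om}(u_2-V_\varepsilon).
\]
Then $w_\varepsilon\geq0$ in $\R^n$ by \eqref{eq:gap}, and $w_\varepsilon(x_\varepsilon)=0$ for some $x_\varepsilon\in\Om$. By (b), $\mathcal M^-(D^2w_\varepsilon)\leq\eta_\varepsilon$ in $O_\varepsilon$. For small $\varepsilon$ we also have $w_\varepsilon\geq\kappa$ on $D$.

Choose $z$ with $x_\varepsilon\in\overline{B_r(z)}$ and $B_r(z)\subset\Omega$. Since $\overline{B_{r/2}(z)}\subset D$, the point $x_\varepsilon$ belongs to $\mathcal A=\{r/2<|x-z|\leq r\}\subset\Om$. Fix $\alpha>0$ with $\lambda(\alpha+1)>(n-1)\Lambda$ and let
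\[
\beta(x)=\kappa\,\frac{|x-z|^{-\alpha}-r^{-\alpha}}{(r/2)^{-\alpha}-r^{-\alpha}}.
\]
Then $\mathcal M^-(D^2\beta)\geq\gamma$ on $\mathcal A$, with $\gamma>0$ independent of $\varepsilon$.

The function $w_\varepsilon-\beta$ is nonnegative on $\partial B_{r/2}(z)$ and outside $B_r(z)$, and it is nonpositive at $x_\varepsilon$. Its minimum over $\{|x-z|\geq r/2\}$ is therefore attained at a point of $\mathcal A$, which is a local minimum in $\R^n$. Testing there gives $\gamma\leq\eta_\varepsilon$, which is false for small $\varepsilon$. \hfill$\square$

\section{Applications}\label{sec:applications}

\subsection{A measure estimate on the contact set}

The next lemma takes the place of the Jacobian equation of optimal transport. It is a version of the Alexandrov-Bakelman-Pucci estimate, whose use for isoperimetric problems goes back to Trudinger \cite{Trudinger} and Cabr\'e \cite{Cabre}. We write $|\cdot|$ for Lebesgue measure and $\omega_n=|B_1|$.

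\begin{lemma}\label{lem:abp}
Let $u\in\Lip_K$ satisfy $F(D^2u,Du)\leq c$ in $\R^n$. Let $g\colon K\to[0,+\infty)$ be continuous and such that
\[
g(p)\det A\leq1\quad\text{whenever}\quad p\in K,\ A\geq0,\ F(A,p)\leq c.
\]
If $S\subset K$ and $Z\subset\R^n$ are compact and every $\xi\in S$ has a contact point in $Z$, then
\[
\int_Sg\,dp\leq|Z|.
\]
\end{lemma}

\begin{proof}
The function $u_\varepsilon(x)=\min_y\{u(y)+|x-y|^2/(2\varepsilon)\}$ is semiconcave. It is again a supersolution, by the argument of Step 3 in Proposition \ref{prop:perron}. Let $P$ be the compact set of pairs $(y,\xi)\in Z\times S$ such that $y$ is a contact point for $\xi$, and let
\[
X_\varepsilon=\{y+\varepsilon\xi:(y,\xi)\in P\}.
\]
Completing the square shows that $y+\varepsilon\xi$ is a contact point of $u_\varepsilon$ for $\xi$. Thus $u_\varepsilon$ is differentiable there, with gradient $\xi$.

For two pairs in $P$ we have $(y-y')\cdot(\xi-\xi')\geq0$, and hence
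\[
\varepsilon|\xi-\xi'|\leq|(y+\varepsilon\xi)-(y'+\varepsilon\xi')|.
\]
So $Du_\varepsilon$ is a Lipschitz map from $X_\varepsilon$ onto $S$.

By Alexandrov's theorem \cite[Theorem 14.25]{Villani}, at a.e.\ point of $X_\varepsilon$ the function $u_\varepsilon$ has a second order expansion, and the differential of the above map is $D^2u_\varepsilon$. At such points $D^2u_\varepsilon\geq0$ and $F(D^2u_\varepsilon,Du_\varepsilon)\leq c$. The area formula gives
\[
\int_Sg\,dp\leq\int_{X_\varepsilon}g(Du_\varepsilon)\det D^2u_\varepsilon\,dx\leq|X_\varepsilon|.
\]
Since $X_\varepsilon$ lies within distance $L\varepsilon$ of the compact set $Z$, we conclude by letting $\varepsilon\to0$.
\end{proof}

\subsection{Sharp isoperimetric bounds for Hessian equations}

For $1\leq k\leq n$, let $\sigma_k(A)$ be the $k$-th elementary symmetric function of the eigenvalues of $A$, and let $\Gamma_k=\{A:\sigma_1(A)>0,\dots,\sigma_k(A)>0\}$. We put
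\[
F_k(A)=\begin{cases}\left(\sigma_k(A)/\binom nk\right)^{1/k}&\text{if }A\in\overline\Gamma_k,\\[2pt]\max\{t\in\R:A-tI_n\in\overline\Gamma_k\}&\text{otherwise.}\end{cases}
\]
This operator is continuous, elliptic (see \cite{CNS}) and positively homogeneous of degree one, and it is negative outside $\overline\Gamma_k$. For $c>0$, the solutions of $F_k(D^2u)=c$ are the $k$-admissible viscosity solutions of $\sigma_k(D^2u)=\binom nkc^k$.

\begin{theorem}\label{th:hessian}
Let $F=F_k$, let $\Omega$ be a bounded open set with $|\partial\Omega|=0$, and let $(u,c)$ be a weak solution with $c=c(\Omega,K)$. Then $c>0$ and
\begin{equation}\label{eq:push}
|\{x\in\Omega:Du(x)\in S\}|\geq c^{-n}|S|\quad\text{for every compact }S\subset K.
\end{equation}
In particular,
\begin{equation}\label{eq:iso}
c(\Omega,K)\geq\left(\frac{|K|}{|\Omega|}\right)^{1/n}.
\end{equation}
If $k<n$ and $\Omega$ is connected, equality holds in \eqref{eq:iso} if and only if $\Omega=x_0+\varepsilon K$ up to a null set, for some $x_0\in\R^n$ and $\varepsilon>0$.
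\end{theorem}

\begin{proof}
We know that $c\geq F_k(0)=0$. By Maclaurin's inequality, $A\geq0$ and $F_k(A)\leq c$ imply $\det A\leq c^n$. If $c=0$, Lemma \ref{lem:abp} would apply with $S=K$, $Z=\Om$ and every constant $g$, which is absurd. So $c>0$.

Now apply the lemma with $g=c^{-n}$, taking for $Z$ the compact set of points of $\Om$ which are contact points for some $\xi\in S$. At a.e.\ point of $Z$ the function $u$ is differentiable and $Du\in S$. This proves \eqref{eq:push} and \eqref{eq:iso}.

If $\Omega=x_0+\varepsilon K$ up to a null set, Lemma \ref{lem:barrier} gives $c\leq1/\varepsilon$, so equality holds. Conversely, assume that $k<n$, that $\Omega$ is connected, and that $c^n|\Omega|=|K|$.

\underline{Step 1.} (Convexity.) For $S=K$, the compact set $Z$ above has full measure in $\Om$, hence $Z=\Om$. Let $U$ be the supremum of all affine functions below $u$ with slope in $K$. Then $U$ is convex, $U=u$ on $\Om$, and $\partial U(\Om)=K$.

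\underline{Step 2.} (The Hessian a.e.) Let $\mu(Z')=|\partial U(Z')|$ be the Monge-Amp\`ere measure of $U$. Lemma \ref{lem:abp}, applied with $S=\partial U(Z')$, gives $\mu(Z')\leq c^n|Z'|$ for all compact $Z'\subset\Om$. The total masses on $\Om$ agree, so $\mu=c^n\,dx$ there. Consequently $\det D^2u=c^n$ and $F_k(D^2u)\leq c$ a.e.\ in $\Omega$. The equality case of Maclaurin's inequality gives $D^2u=cI_n$ a.e.

\underline{Step 3.} (No singular part.) The distributional Hessian of $q=u-c|x|^2/2$ in $\Omega$ is the singular part of that of $U$. It is nonnegative, so $q$ is locally convex. Its mollifications $q_\eta$ satisfy
\[
\det(cI_n+D^2q_\eta)\geq c^n+c^{n-1}\Delta q_\eta.
\]
Monge-Amp\`ere measures are weakly continuous under locally uniform convergence \cite[Chapter 1]{Gutierrez}, and so $\mu\geq c^n\,dx+c^{n-1}\Delta q$ in $\Omega$. Thus $\Delta q=0$ and $q$ is affine.

We obtain $Du(x)=c(x-x_0)$ in $\Omega$ for some $x_0$. Hence $\Omega\subset x_0+c^{-1}K$, and the two sets have the same volume.
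\end{proof}

\subsection{Sharp slope estimate for graphs of constant mean curvature}

Let $0<R<1$. The spherical cap $u_R(x)=-\sqrt{1-|x|^2}$, $x\in B_R$, solves
\begin{equation}\label{eq:cmc}
{\rm div}\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=n.
\end{equation}
Solvability of \eqref{eq:cmc} on a given domain is classical, see Giusti \cite{Giusti}. We show that one can choose a solution which is no steeper than the cap.

\begin{theorem}\label{th:cmc}
Let $\Omega$ be a bounded open set with $|\partial\Omega|=0$ and $|\Omega|=|B_R|$, where $R<1$. Then \eqref{eq:cmc} has a solution $u\in C^\infty(\Omega)$ such that
\begin{equation}\label{eq:slope}
|\{x\in\Omega:|Du|>s\}|\leq|\{x\in B_R:|Du_R|>s\}|,\quad\forall s>0.
\end{equation}
In particular, $\sup_\Omega|Du|\leq R/\sqrt{1-R^2}$, and the area of the graph of $u$ is at most that of the cap. If $\Omega$ is connected and is not a ball up to a null set, the bound on $\sup_\Omega|Du|$ is strict.
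\end{theorem}

\begin{proof}
Let $F$ be as in \eqref{eq:mc}, and write $c(s)=c(\Omega,\overline{B_s})$ and $\tau(s)=s/\sqrt{1+s^2}$. The matrix $a(p)$ is the differential of the map $p\mapsto p/\sqrt{1+|p|^2}$, so
\[
\int_{B_s}\det a(p)\,dp=\omega_n\tau(s)^n.
\]
By the AM-GM inequality, $g=\det a$ is admissible in Lemma \ref{lem:abp} for $c=1$.

\underline{Step 1.} (Choice of the target.) If $c(s)\leq1$, Theorem \ref{th:existence} and Lemma \ref{lem:abp} give $\omega_n\tau(s)^n\leq|\Omega|$, that is, $\tau(s)\leq R$. If $\Omega$ contains a ball of radius $\rho$, Lemma \ref{lem:barrier} gives $c(s)\leq s/\rho$. Therefore $s_*=\sup\{s>0:c(s)\leq1\}$ is positive and finite, and $\tau(s_*)\leq R$. Let $K=\overline{B_{s_*}}$.

\underline{Step 2.} (The solution.) Take $s_j\to s_*$ with $c(s_j)\leq1$. Along a subsequence, the corresponding weak solutions, normalized to vanish at the origin, converge to a function $w$ which satisfies (B) for $K$ and $F(D^2w,Dw)\leq1$ in $\R^n$. Next take $s_j\downarrow s_*$, so that $c(s_j)>1$. In the same way we obtain $v\in\Lip_K$ with $F(D^2v,Dv)\geq1$ in $\Omega$.

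After adding a constant to $w$, we have $w\geq v$ on $\Om$, and then on $\R^n$ by (B). Proposition \ref{prop:perron}, with $\delta=0$, now provides a weak solution $(u,1)$. It is smooth in $\Omega$ by the proof of Theorem \ref{th:image}(ii).

\underline{Step 3.} (The estimate.) For $s\geq s_*$ the left-hand side of \eqref{eq:slope} vanishes. For $s<s_*$, apply Lemma \ref{lem:abp} with $S=\overline{B_s}$ and with $Z$ the set of its contact points in $\Om$. This gives
\[
|\{x\in\Omega:|Du|\leq s\}|\geq\omega_n\tau(s)^n.
\]
Since $\tau(|Du_R(x)|)=|x|$, this is \eqref{eq:slope}.

\underline{Step 4.} (Equality.) Suppose that $\Omega$ is connected and $\tau(s_*)=R$. By Lemma \ref{lem:abp}, the contact set has full measure in $\Om$, so $D^2u\geq0$ in $\Omega$. The same lemma with $Z=\partial\Omega$ shows that a.e.\ $\xi\in K$ has a contact point in $\Omega$. Thus $T=Du/\sqrt{1+|Du|^2}$ maps $\Omega$ onto almost all of $B_R$.

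The matrix $DT=a(Du)D^2u$ is diagonalizable, with nonnegative eigenvalues and trace $n$. Hence
\[
|B_R|\leq\int_\Omega\det DT\,dx\leq|\Omega|=|B_R|,
\]
which forces $DT=I_n$. So $T(x)=x-x_0$, and $\Omega$ is a subset of full measure of $B_R(x_0)$.
\end{proof}

\begin{remark}
The bound on the slope cannot be improved. On $B_R$, the divergence theorem shows that every solution of \eqref{eq:cmc} satisfies $\sup\tau(|Du|)\geq R$.
\end{remark}

\section{Final remarks and examples}\label{sec:final}

\subsection{Classical solutions are weak solutions}

\begin{proposition}\label{prop:classical}
Let $\Omega$ be convex and of class $C^1$. Let $v\in C^2(\Om)$ satisfy $D^2v>0$, $Dv(\Om)=K$ and $F(D^2v,Dv)=c$ on $\Om$. Then
\[
u(x)=\min_{y\in\Om}\{v(y)+h(x-y)\}
\]
extends $v$, and $(u,c)$ is a weak solution.
\end{proposition}

\begin{proof}
As $\Omega$ is convex and $Dv\in K$, we have $u=v$ on $\Om$. Hence $u$ satisfies (B) and solves the equation in $\Omega$. Let $\varphi$ touch $u$ from below at some point. Translating as in Step 3 of Proposition \ref{prop:perron}, we may assume that this point is some $y\in\Om$. Only the case $y\in\partial\Omega$ needs an argument.

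In this case $D\varphi(y)=Dv(y)+t\nu$, where $\nu$ is the outer normal at $y$ and $t\geq0$. Since $D\varphi(y)\in K$, we have $D\varphi(y)=Dv(y')$ for some $y'\in\Om$. If $y'\neq y$, then
\[
0<(Dv(y')-Dv(y))\cdot(y'-y)=t\,\nu\cdot(y'-y)\leq0,
\]
which is impossible. So $D\varphi(y)=Dv(y)$. Comparing second derivatives along inward directions gives $D^2\varphi(y)\leq D^2v(y)$, and therefore $F(D^2\varphi(y),D\varphi(y))\leq c$.
\end{proof}

\subsection{Examples}

\begin{example}
(Operators satisfying \eqref{eq:H}.) If $F$ is concave, or positively homogeneous of degree one, then $F(\theta A)\geq\theta F(A)+(1-\theta)F(0)$ for $\theta\in(0,1)$, and \eqref{eq:H} follows. This covers the Hessian operators $F_k$, the Pucci operators, and Isaacs operators of the form $\inf_\alpha\sup_\beta\tr(a_{\alpha\beta}A)$.
\end{example}

\begin{example}
(Special Lagrangian equation.) Let $F(A)=\sum_{i=1}^n\arctan\lambda_i(A)$, where the $\lambda_i(A)$ are the eigenvalues of $A$. Since $|\arctan(\theta t)-\arctan t|\leq\frac12|\log\theta|$, condition \eqref{eq:H} holds. By Theorems \ref{th:existence} \& \ref{th:unique}, for every bounded Lipschitz domain and every convex target there is exactly one phase $c$ for which \eqref{eq:P} has a weak solution. By Proposition \ref{prop:classical}, for smooth uniformly convex domains it is the phase found in \cite{BW}.
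\end{example}

\begin{example}\label{ex:shell}
(A nonconvex domain.) Let $F(A)=\tr A$, $K=\overline{B_1}$ and $\Omega=\{\rho<|x|<R\}$. Put
\[
c=\frac{n(R^{n-1}+\rho^{n-1})}{R^n-\rho^n},\qquad b=\frac{c\rho^n}n+\rho^{n-1}.
\]
Let $u$ be the radial function with $u'(r)=cr/n-br^{1-n}$ for $\rho\leq r\leq R$, $u'=-1$ for $r<\rho$, and $u'=1$ for $r>R$. On $[\rho,R]$ the derivative $u'$ increases from $-1$ to $1$, so $u$ satisfies (B) and is of class $C^1$ away from the origin.

We have $\Delta u=c$ in $\Omega$ and $\Delta u\leq(n-1)/R<c$ off $\Om\cup\{0\}$. No smooth function touches $u$ from below at the origin. Hence $(u,c)$ is a weak solution, and by Theorem \ref{th:unique} it is the only one up to an additive constant. Here $u$ is not convex, and $Du$ takes every nonzero value in $B_1$ twice in $\Omega$. Injectivity could not be expected, since $\Omega$ is not homeomorphic to a ball.
\end{example}

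\end{document}
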